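# Global weak solutions of Pitaevskii's equations of superfluidity for arbitrary finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitaevskii's model couples a nonlinear Schrödinger equation to the Navier–Stokes equations through an exchange of mass and momentum. Global solutions were known only for small regular data, with an incompressible normal fluid whose density stays away from zero. We construct global weak solutions on the three-dimensional torus for all finite-energy data, for both compressible and incompressible normal fluids. Vacuum and vortices are allowed. If the chemical potential of the normal fluid is bounded near zero density, as in the version studied previously, the constraint $\rho\ge0$ carries a Lagrange multiplier on the vacuum set. We prove that this is necessary: without the multiplier, some smooth data with positive density have no global finite-energy solution.

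## 1. Introduction

### 1.1. The equations

Let $\mathbb T=\mathbb R^3/\mathbb Z^3$. The superfluid has wave function $\psi$ and density $n=|\psi|^2$. The normal fluid has density $\rho\ge 0$, velocity $u$ and chemical potential $m$. For the internal energy $\frac\mu2n^2+H(\rho)$, the barotropic form of Pitaevskii's equations [P] is

$$\partial_t\psi=\tfrac i2\Delta\psi-i\mu n\psi-\Lambda G,\tag{1}$$

$$G=-\tfrac12\Delta\psi+iu\cdot\nabla\psi+\tfrac i2\psi\operatorname{div}u+\big(\tfrac12|u|^2+\mu n-m\big)\psi,\tag{2}$$

$$\partial_t\rho+\operatorname{div}(\rho u)=\Gamma,\tag{3}$$

$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\mathcal Lu+f+\Lambda\nabla\operatorname{Im}(\bar\psi G),\tag{4}$$

$$m\in\partial H(\rho).\tag{5}$$

Here $\Lambda,\mu,\nu,\kappa>0$ and

$$\Gamma=2\Lambda\operatorname{Re}(\bar\psi G),\qquad f=-2\Lambda\operatorname{Im}(G\nabla\bar\psi),\qquad \mathcal Lu=\nu\Delta u+(\kappa-\nu)\nabla\operatorname{div}u.$$

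Thus $G=\frac12(-i\nabla-u)^2\psi+(\mu n-m)\psi$. The coefficient $\mu n-H'(\rho)$ is the derivative of the internal energy in $n$ at fixed total density $n+\rho$. We take

$$H(\rho)=\frac{a\rho^\gamma}{\gamma-1}+\theta(\rho\log\rho-\rho)+c\rho,\qquad p(\rho)=\rho H'-H=a\rho^\gamma+\theta\rho,$$

with $a,\theta\ge0$, $c\in\mathbb R$ and $\frac32<\gamma<4$. We treat two cases.

* **Compressible case.** Here $a>0$.
* **Incompressible case.** Here $\operatorname{div}u=0$, and (4) is tested only against divergence-free fields. If $a=0$, then $\gamma$ only measures the integrability of $\rho$, and we take $\gamma<2$.

In (5), $\partial H$ is the subdifferential of $H$ on $[0,\infty)$, so $m=H'(\rho)$ where $\rho>0$. If $\theta>0$, then $\partial H(0)=\emptyset$. If $\theta=0$, then $\partial H(0)=(-\infty,c]$, and on the vacuum set $c-m\ge0$ is the multiplier for the constraint $\rho\ge0$.

### 1.2. Previous results

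Earlier work concerns the incompressible system with $H=0$ and $m\equiv0$.

Jayanti and Trivisa proved local existence in bounded domains for regular data with density bounded below [JT1], and uniqueness results of weak–strong type [JT2].

The best global results are due to Jang, Jayanti and Kukavica, on $\mathbb T^2$ [JJK1] and $\mathbb T^3$ [JJK2]. They add a linear drag to (4) and allow power nonlinearities. In three dimensions they require $\rho_0$ to be bounded above and below, and $(\psi_0,u_0)$ to be small in $H^2\times H^1$ in terms of these bounds. In [JJK1, §2.2] they list the following open directions: removing smallness, removing positivity of the density, treating compressibility, and letting the internal energy depend on $\rho$.

Antonelli and Marcati [AM] constructed large global solutions for a different model, with one-way coupling and no mass exchange.

For a single compressible fluid, global weak solutions are due to Lions [L] and, for $\gamma>3/2$, to Feireisl, Novotný and Petzeltová [FNP]. The recent preprint [HPZ] reports $\gamma>4/3$. We do not try to optimize $\gamma$.

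### 1.3. New results

Write $Q=(0,T)\times\mathbb T$ and $L^\alpha X=L^\alpha(0,T;X)$. Let $\|\cdot\|_s$ be the norm of $L^s(\mathbb T)$, and put $\langle\phi,\chi\rangle=\int\bar\phi\chi$. The energy and the dissipation are

$$E=\int\tfrac12|\nabla\psi|^2+\tfrac\mu2n^2+\tfrac12\rho|u|^2+H(\rho),\qquad \mathcal D=\nu\|\operatorname{curl}u\|_2^2+\kappa\|\operatorname{div}u\|_2^2+2\Lambda\|G\|_2^2 .$$

*Finite-energy data* are triples with $\psi_0\in H^1$, $0\le\rho_0\in L^\gamma$ and $\sqrt{\rho_0}\,u_0\in L^2$.

**Definition.** A *weak solution* on $[0,T)$ is a quadruple $(\psi,\rho,u,m)$ such that:

* $\psi\in L^\infty H^1$, $0\le\rho\in L^\infty L^\gamma$, $u\in L^2H^1$, and $m\psi,\ mn\in L^1(Q)$;
* the distribution $G$ defined by (2) belongs to $L^2(Q)$;
* (1), (3) and (4) hold in distributions, with initial values $\psi_0$, $\rho_0$ and $\rho_0u_0$;
* (5) holds a.e. on $\{\psi\ne0\}$ (elsewhere $m$ does not enter the equations);
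* $E(t)+\int_0^t\mathcal D\le E(0)$ for a.e. $t$.

It is *global* if this holds for every $T$.

**Theorem 1.** *In both the compressible and the incompressible case, all finite-energy data admit a global weak solution. It conserves $\int(\rho+n)$, and for every $T$*

$$\nabla\psi\in L^{40/19}(Q),\qquad \Delta\psi\in L^1(Q),\qquad \Delta n\in L^{40/39}(Q).$$

*If $\theta>0$, no multiplier appears: $\rho>0$ and $m=H'(\rho)$ a.e. on $\{\psi\neq0\}$. If $H=0$, then*

$$\|\psi(t)\|_2^2\le\frac{\|\psi_0\|_2^2}{1+2\Lambda\mu t\|\psi_0\|_2^2}.$$

For $H=0$, our system differs from that of [JT1] only by the multiplier on $\{\rho=0\}$. The next theorem shows that it cannot be omitted.

**Theorem 2.** *Let $\theta=c=0$, in either case. There are a smooth function $\psi_0>0$ and a number $\tau_0>0$ with the following property. For $0<\tau<\tau_0$, every weak solution on $[0,\tau)$ with data $\psi_0$, $\rho_0\equiv\tau^2$, $u_0=0$ satisfies $\psi\ne0$, $\rho=0$ and $m<0$ on a set of positive measure.*

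*In particular, the periodic Jayanti–Trivisa system ($H=0$, $m\equiv0$) has no global weak solution with these data.*

To my knowledge, Theorem 1 is the first large-data global existence theorem for Pitaevskii's model, and the first existence theorem for its compressible form. We do not claim uniqueness, and we do not treat the temperature equation.

### 1.4. Method

There are two main obstacles.

First, $m$ has no lower bound, so the $L^2$ bound on $G$ gives no $H^2$ bound on $\psi$. Kato's argument applied to (2) bounds $\Delta\psi$ in $L^1$, while (1) gives Strichartz estimates with a loss of derivatives. Neither bound makes $\nabla\psi$ compact in $L^2$, but interpolation between them does. A heat equation for $n+4\Delta^{-1}\operatorname{div}\operatorname{Im}(\bar\psi\nabla\psi)$ then rules out concentration of $mn$.

Second, both the mass source $\Gamma$ and the effective viscous flux contain $G$, which converges only weakly. We derive a second, complex flux identity from the Schrödinger equation. Together with Lions' identity, it shows that oscillations of $\rho$ correlate nonnegatively with $\operatorname{div}u$ and nonpositively with $\Gamma$. An $L^1$ comparison argument then gives strong convergence of $\rho$.

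Besides standard tools, including the Aubin–Lions–Simon lemma [S] and Young measures [B], we use three published results. Below, $P_N$ ($N=1,2,4,\dots$) are smooth Littlewood–Paley projections, and $v^\ell$ is the spatial mollification of $v$ at scale $\ell$.

**(Str)** [BGT, §2] If $2<\alpha<\infty$, $\frac2\alpha+\frac3\beta=\frac32$, and $I$ is an interval of length at most $1/N$, then $\|e^{it\Delta/2}P_N\phi\|_{L^\alpha(I;L^\beta)}\le C\|P_N\phi\|_2$.

**(Ren)** [DL] Let $v\in L^\infty L^2$, $u\in L^2H^1$ and $\partial_tv+\operatorname{div}(vu)=\Sigma\in L^1(Q)$, with initial value $v_0$. Then $\partial_tv^\ell+\operatorname{div}(v^\ell u)\to\Sigma$ in $L^1(Q)$. For $b\in C^1$ with $b'$ bounded,
$$\partial_tb(v)+\operatorname{div}(b(v)u)=b'(v)\Sigma+(b(v)-vb'(v))\operatorname{div}u,$$
with initial value $b(v_0)$.

**(Lev)** [APR, Theorem 1.1] If $v,\Delta v\in L^1(\mathbb T)$, then $\Delta v=0$ a.e. on $\{v=0\}$.

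## 2. Approximate solutions

We may assume $\int(\rho_0+|\psi_0|^2)>0$, since otherwise zero is a solution. For $\delta\in(0,1)$ put

$$H_\delta=H+\delta(\tfrac13\rho^3+\rho\log\rho-\rho),\qquad h_\delta=H_\delta',\qquad p_\delta=p+\delta(\tfrac23\rho^3+\rho).$$

Then $h_\delta:(0,\infty)\to\mathbb R$ is a smooth bijection with $h_\delta'\ge\delta$. Choose smooth $\rho_0^\delta>0$ and $u_0^\delta$ such that, as $\delta\to0$,

$$\rho_0^\delta\to\rho_0\ \text{in }L^\gamma,\qquad \delta\|\rho_0^\delta\|_3^3\to0,\qquad (\rho_0^\delta)^{1/2}u_0^\delta\to\rho_0^{1/2}u_0\ \text{in }L^2 .$$

The *$(\varepsilon,\delta)$-system* consists of (1), (2), the relation $m=h_\delta(\rho)$, and

$$\partial_t\rho+\operatorname{div}(\rho u)=\Gamma+\varepsilon(\Delta m-m),\tag{6}$$

$$\partial_tq+\operatorname{div}\big(u\otimes(\rho u-\varepsilon\nabla m)\big)+\tfrac\varepsilon2mu+\nabla p_\delta(\rho)=\mathcal Lu+f+\Lambda\nabla\operatorname{Im}(\bar\psi G).\tag{7}$$

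Here $q=(\rho+\varepsilon)u$ and $\operatorname{div}(u\otimes v)_i=\partial_j(u_iv_j)$. Let $E_{\varepsilon,\delta}$ be $E$ with $H_\delta$ in place of $H$ and kinetic energy density $\frac12(\rho+\varepsilon)|u|^2$.

**Proposition 3.** *For $\varepsilon,\delta\in(0,1)$, this system has a global weak solution with data $(\psi_0,\rho_0^\delta,u_0^\delta)$ such that $\rho,m\in L^2H^1$, $\rho>0$ and $m=h_\delta(\rho)$ a.e., and*

$$E_{\varepsilon,\delta}(t)+\int_0^t\big(\mathcal D+\varepsilon\|m\|_{H^1}^2\big)\le E_{\varepsilon,\delta}(0)\quad\text{for a.e. }t.\tag{8}$$

**Proof.** *Galerkin scheme.* As in the entropy-variable method [J], we use $m$ as an unknown and set $\rho=h_\delta^{-1}(m)$. Let $X_N$ be the space of trigonometric polynomials of degree at most $N$ in each variable, with orthogonal projection $\Pi_N$. We seek $\psi\in X_N$, real $m\in X_{2N}$ and real $u\in X_N^3$. In the incompressible case we also require $\operatorname{div}u=0$.

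Let $B\psi$ be the right side of (2), and set $G=\Pi_NB\psi$. Project (1), (6) and (7) onto the spaces of $\psi$, $m$ and $u$ respectively. Take $\psi(0)=\Pi_N\psi_0$ and $m(0)=\Pi_{2N}h_\delta(\rho^\delta_0)$. Let $u(0)$ be the orthogonal projection of $u_0^\delta$ onto the velocity space in $L^2((\rho(0)+\varepsilon)dx)$. The weights $1/h_\delta'(\rho)$ and $\rho+\varepsilon$ are positive, so this is a smooth system of ODEs.

Put $A\psi=-\frac12\Delta\psi+\mu n\psi$. The projected equation (1) gives

$$\frac d{dt}\int\tfrac12|\nabla\psi|^2+\tfrac\mu2n^2=-2\Lambda\operatorname{Re}\langle A\psi,G\rangle.$$

Test (7) with $u$ and (6) with $m-\frac12|u|^2\in X_{2N}$. Since $\nabla p_\delta=\rho\nabla m$,

$$\begin{aligned}&\frac d{dt}\int\big(\tfrac12(\rho+\varepsilon)|u|^2+H_\delta(\rho)\big)-\langle u,\mathcal Lu\rangle+\varepsilon\|m\|_{H^1}^2\\&\qquad=\int(m-\tfrac12|u|^2)\Gamma+f\cdot u-\Lambda\operatorname{Im}(\bar\psi G)\operatorname{div}u=-2\Lambda\operatorname{Re}\langle B\psi-A\psi,G\rangle .\end{aligned}$$

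Adding the two identities gives (8) with equality. This bounds $\|\psi\|_{H^1}$, $\|u\|_2$, $\|\rho\|_3$ and $\int m_+$.

*The ODE solution is global.* We have $\int\Gamma\ge-2\Lambda\int m_+n\ge-C_N$, so
$$\frac d{dt}\int\rho\ge\varepsilon\int m_--C_N.$$
If $\int\rho\le\eta$, then $\rho\le2\eta$ on at least half of $\mathbb T$, so $\int m_-\ge-\frac12h_\delta(2\eta)$. This tends to $\infty$ as $\eta\to0$. Hence $\int\rho$ stays bounded away from zero. By the $L^3$ bound, $m\ge-C_N$ on a set of measure at least $1/C_N$.

Together with $\int m_+\le C$, this bounds $m$ in $X_{2N}$. Otherwise a limit of $m/\|m\|_\infty$ would be a nonzero trigonometric polynomial vanishing on a set of positive measure.

*The limit $N\to\infty$.* We pass to subsequences, diagonally in $T$. The energy bounds $\psi_N$ in $L^\infty H^1$, $G_N$ in $L^2(Q)$, $\rho_N$ in $L^\infty L^3$, and $u_N,m_N,\rho_N$ in $L^2H^1$. The derivatives $\partial_t\psi_N$ and $\partial_t\Pi_{2N}\rho_N$ are bounded in $L^2H^{-1}$. Also $\|\rho_N-\Pi_{2N}\rho_N\|_{L^2(Q)}\le C/N$.

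Thus $\psi_N\to\psi$ in $C([0,T];L^s)$ for $s<6$, and $\rho_N\to\rho$ in $L^2(Q)$ and a.e. As $h_\delta(\rho_N)$ is bounded in $L^2$, we get $\rho>0$ and $m=h_\delta(\rho)$ a.e. The pressures converge in $L^1$, because $0\le p_\delta(\rho_N)\le\rho_N|m_N|+C$ is bounded in $L^2(Q)$.

The projection of $q_N$ onto the velocity space is bounded in $L^2(Q)$, and its time derivative is bounded in $L^1H^{-3}$. It is therefore precompact in $L^2H^{-1}$, and $\iint q_N\cdot u_N\to\iint q\cdot u$. Expanding the square and using $|u|^2\in L^1L^3$, we obtain

$$\iint(\rho_N+\varepsilon)|u_N-u|^2\to0.\tag{9}$$

Hence $u_N\to u$ in $L^2L^s$ for $s<6$, and (1), (2), (6) pass to the limit. Both the approximations and the limit satisfy

$$\iint\tfrac12|\nabla\psi|^2=\iint\operatorname{Re}(\bar\psi G)+u\cdot\operatorname{Im}(\bar\psi\nabla\psi)-(\tfrac12|u|^2+\mu n-m)n .$$

The right side converges, so $\nabla\psi_N\to\nabla\psi$ in $L^2(Q)$. Now (7) passes to the limit, and (8) follows by lower semicontinuity. ∎

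## 3. Uniform estimates

We take two limits in succession and treat them together.

* **Limit I:** $\delta$ is fixed, $\varepsilon=\varepsilon_k\to0$, and the solutions are those of Proposition 3.
* **Limit II:** $\varepsilon=0$, $\delta=\delta_k\to0$, and the solutions are weak solutions of (1)–(5) with $H_\delta,p_\delta$ in place of $H,p$, and data $(\psi_0,\rho_0^\delta,u_0^\delta)$.

Limit I will supply the solutions used in Limit II. Fix $T$. In this section we omit the index $k$, and "bounded" means uniformly in large $k$.

The energy inequality bounds

$$\begin{gathered}\psi\ \text{in }L^\infty H^1,\qquad G,\nabla u\ \text{in }L^2(Q),\qquad \sqrt\varepsilon\,m\ \text{in }L^2H^1,\\ (\rho+\varepsilon)|u|^2+a\rho^\gamma+\delta\rho^3\ \text{in }L^\infty L^1.\end{gathered}$$

The term $c\rho$ of $H$ is absorbed by $\delta\rho^3$ in Limit I. In Limit II it is controlled by the mass balance

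$$\frac d{dt}\int(\rho+n)=-\varepsilon\int m.\tag{10}$$

For $b\in C^2$ with $b'$ and $b''$ bounded, we have

$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=b'\Gamma+(b-\rho b')\operatorname{div}u+\varepsilon\big[\operatorname{div}(b'\nabla m)-b''\nabla\rho\cdot\nabla m-b'm\big].\tag{11}$$

In Limit I this is the chain rule in $L^2H^1\cap H^1H^{-1}$, and $0\le\nabla\rho\cdot\nabla m\le|\nabla m|^2/\delta$. In Limit II it follows from (Ren), since each $\rho$ lies in $L^\infty L^3$.

**Lemma 4.** *For $(\alpha,\beta)$ as in (Str),*

$$\|P_N\psi\|_{L^\alpha L^\beta}\le CN^{1/\alpha-1}.\tag{12}$$

*Consequently $\psi$ is bounded in $L^s(Q)$ for $s<8$ and in $L^2L^s$ for $s<\infty$, and $\Gamma$ is bounded in $L^1L^s$ for $s<2$.*

**Proof.** We subdivide time as in [BGT, KT]. By (1), $\partial_t\psi-\frac i2\Delta\psi=F$, where $F=-i\mu n\psi-\Lambda G$ is bounded in $L^2(Q)$. Split $[0,T]$ into $O(N)$ intervals $I$ with $|I|\le1/N$ and $\|F\|^2_{L^2(I\times\mathbb T)}\le1/N$.

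Then $\|F\|_{L^1(I;L^2)}\le1/N$, and $\|P_N\psi(t)\|_2\le C/N$ for every $t$. Duhamel's formula and (Str) give $\|P_N\psi\|_{L^\alpha(I;L^\beta)}\le C/N$. Summing $\alpha$-th powers proves (12).

By Bernstein's inequality, $\|P_N\psi\|_{L^\alpha L^s}\le CN^{1/2-1/\alpha-3/s}$ for $s\ge\beta$. For the first consequence take $\alpha=s\in[\frac{10}3,8)$. For the second take $\alpha$ close to $2$. The bound on $\Gamma$ follows by Hölder's inequality. ∎

It follows that $\rho$ is bounded in $L^\infty L^\gamma$ even when $a=0$. This is clear in Limit I. In Limit II, apply (Ren) to $\rho^\gamma$, continued linearly beyond a large level. Since $\operatorname{div}u=0$, we get $\|\rho(t)\|_\gamma\le\|\rho_0^\delta\|_\gamma+\|\Gamma\|_{L^1L^\gamma}$, and $\gamma<2$.

Therefore

$$q\text{ is bounded in }L^\infty L^{s_1},\qquad s_1=\frac{2\gamma}{\gamma+1}>\frac65 .$$

On $\{\psi\neq0\}$ we have $m_+\le C(1+\rho^{\gamma-1}+\delta\rho^2)$. As $\gamma<4$, the right side is bounded in $L^\infty L^s$ for some $s>4/3$. By Lemma 4, $n$ is bounded in $L^s(Q)$ for every $s<4$. Thus

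$$m_+|\psi|\text{ is bounded in }L^\infty L^1,\qquad m_+n\text{ is bounded in }L^r(Q)\text{ for some }r>1.\tag{13}$$

**Lemma 5.** *The velocity is bounded in $L^2H^1$. The functions $(|u|^2+|m|)|\psi|$ and $\Delta\psi$ are bounded in $L^1(Q)$. Moreover,*

$$\|\nabla P_N\psi\|_{L^{40/19}(Q)}\le CN^{-1/40}.\tag{14}$$

*In particular, the wave functions are precompact in $L^2H^1$, and $f$ is bounded in $L^{40/39}(Q)$.*

**Proof.** Write (2) as

$$-\tfrac12\Delta\psi+W\psi=g,\qquad W=\tfrac12|u|^2+\mu n-m,\qquad g=G-iu\cdot\nabla\psi-\tfrac i2\psi\operatorname{div}u.\tag{15}$$

For a.e. $t$ we have $W\psi,g\in L^1$, so (15) can be tested with functions in $H^1\cap L^\infty$. Following Kato [K], test with $\bar\psi(n+\eta)^{-1/2}$ and take real parts. The gradient term is nonnegative. Letting $\eta\to0$ and using (13) gives

$$\int(\tfrac12|u|^2+m_-)|\psi|\le\|g\|_1+\int m_+|\psi|\le C(1+\|G\|_2+\|u\|_{H^1}).\tag{16}$$

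By (10), the total mass is bounded away from zero on $[0,T]$ for large $k$. Since $\int n\le\|\psi\|_1^{4/5}\|\psi\|_6^{6/5}$, so is $\int(\rho+|\psi|)$. The spatial mean $u_{\rm av}$ of $u$ satisfies

$$|u_{\rm av}|^2\int(\rho+|\psi|)\le2\int(\rho+|\psi|)|u|^2+C\big\|\rho+|\psi|\big\|_{3/2}\|\nabla u\|_2^2 .$$

Insert (16) and absorb the term linear in $\|u\|_{H^1}$. This yields

$$\|u\|_{H^1}^2\le C(1+\|G\|_2+\|\nabla u\|_2^2).\tag{17}$$

The $L^2H^1$ bound follows, and then (15) and (16) give the $L^1$ bounds.

We now have $\|P_N\psi\|_{L^1(Q)}\le CN^{-2}$. By (12), $\|P_N\psi\|_{L^{10/3}(Q)}\le CN^{-7/10}$. Interpolation with weights $\frac14$ and $\frac34$ gives
$$\|P_N\psi\|_{L^{40/19}(Q)}\le CN^{-41/40},$$
which proves (14). So the high frequencies are uniformly small in $L^2H^1$. The low frequencies are precompact because $\partial_t\psi$ is bounded in $L^2H^{-1}$. ∎

**Lemma 6.** *The function $\Delta n$ is bounded in $L^{40/39}(Q)$, and $(|u|^2+|m|)n$ is bounded in $L^r(Q)$ for some $r>1$.*

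**Proof.** Let $j=\operatorname{Im}(\bar\psi\nabla\psi)$. The product $\bar\psi g$ is bounded in $L^2L^{6/5}$, and $Wn\in L^1(Q)$. Test (15) with $\varphi\bar\psi(1+\eta n)^{-1/2}$, where $\varphi$ is smooth, and let $\eta\to0$. The real and imaginary parts give

$$\Delta n=2|\nabla\psi|^2+4Wn-4\operatorname{Re}(\bar\psi g),\qquad\operatorname{div}j=-2\operatorname{Im}(\bar\psi g).\tag{18}$$

The equation $\partial_t\psi-\frac i2\Delta\psi=F$ also gives the balance laws

$$\partial_tn+\operatorname{div}j=2\operatorname{Re}(\bar\psi F),$$

$$\partial_tj-\tfrac14\nabla\Delta n=\mathcal F:=-\operatorname{div}\operatorname{Re}(\nabla\bar\psi\otimes\nabla\psi)+\nabla\operatorname{Im}(\bar\psi F)+2\operatorname{Im}(\bar F\nabla\psi).$$

They are justified by mollifying this linear equation in space.

In the spirit of the effective velocity of Bresch and Desjardins [BD], put $y=n+4\Delta^{-1}\operatorname{div}j$. Then

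$$\partial_ty-\Delta y=-5\operatorname{div}j+2\operatorname{Re}(\bar\psi F)+4\Delta^{-1}\operatorname{div}\mathcal F .$$

The right side is bounded in $L^{40/39}(Q)$, by (14), the second identity in (18), and the Calderón–Zygmund inequality. Also $y(0)\in W^{1,3/2}$, so $\|\Delta e^{t\Delta}y(0)\|_{3/2}\le Ct^{-1/2}$.

Maximal regularity for the heat equation bounds $\Delta y$ in $L^{40/39}(Q)$, and hence also $\Delta n=\Delta y-4\operatorname{div}j$. By (18), $Wn$ is bounded in the same space. Finally, $(\frac12|u|^2+m_-)n\le Wn+m_+n$, and (13) applies. ∎

In the compressible case we also need the effective viscous flux. Put

$$Z=p_\delta(\rho)-\Lambda\operatorname{Im}(\bar\psi G)-\kappa\operatorname{div}u,\qquad w=\Delta^{-1}\operatorname{div}q,\qquad\mathcal R=\nabla^2\Delta^{-1}.$$

Applying $\Delta^{-1}\operatorname{div}$ to (7) gives

$$Z=-(\partial_t+u\cdot\nabla)w+U+e,\tag{19}$$

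where

$$U=\int_{\mathbb T}Z+\big[u\cdot\mathcal Rq-\mathcal R:(u\otimes q)\big]+\Delta^{-1}\operatorname{div}f,$$

$$e=\varepsilon\mathcal R:\big(u\otimes(u+\nabla m)\big)-\tfrac\varepsilon2\Delta^{-1}\operatorname{div}(mu).$$

Since $s_1>6/5$, $U$ is bounded in $L^r(Q)$ for some $r>1$, and $w$ is bounded in $L^\infty L^{s_2}$ for some $s_2>2$. Also $e\to0$ in $L^1L^{3/2}$.

**Lemma 7.** *In the compressible case, $p_\delta(\rho)$ is bounded in $L^r(Q)$ for some $r>1$.*

**Proof.** Let $b=(1+\rho)^\omega$ with $0<\omega\le1$. Let $\varphi\in C_c^\infty(0,T)$ satisfy $0\le\varphi\le1$ and $\int|\varphi'|\le2$. Testing (19) with $\varphi b$ gives

$$\begin{aligned}\iint\varphi\,b\,p_\delta\le{}&\iint\varphi\,b\big(\Lambda\operatorname{Im}(\bar\psi G)+\kappa\operatorname{div}u+U+e\big)+\iint\varphi'bw\\&+\int\varphi\,\big\langle\partial_tb+\operatorname{div}(bu),w\big\rangle\,dt .\end{aligned}$$

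To justify this, test with $\varphi b^\ell$ and use Fatou's lemma on the left. The bounds below permit the limit $\ell\to0$ on the right.

In Limit I take $\omega=1$. Then $b$ is bounded in $L^\infty L^3$ and $q$ is bounded in $L^2(Q)$. So the factor multiplying $b$ in the first integral is bounded in $L^1L^{3/2}$, and $w$ is bounded in $L^2H^1$. By (6), $\partial_tb+\operatorname{div}(bu)$ is bounded in $L^2H^{-1}$. Thus the right side is bounded.

In Limit II we have $e=0$, and $b$ is bounded in $L^\infty L^{\gamma/\omega}$. For small $\omega$ the first two integrals are bounded. By (11) and Lemma 4, for small $\omega$ the function $\partial_tb+\operatorname{div}(bu)$ is bounded in $L^1L^{s_2'}$, where $s_2'<2$ is the conjugate exponent of $s_2$. So the third integral is bounded too.

Let $\varphi\uparrow1$. Since $p_\delta\le C(1+\rho)^4$, the claim holds with $r=1+\omega/4$. ∎

## 4. Compactness and proof of Theorem 1

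We restore the index $k$. Let $(H_*,p_*)$ be $(H_\delta,p_\delta)$ in Limit I and $(H,p)$ in Limit II. Let $\rho_{\rm in}$ be $\rho_0^\delta$ and $\rho_0$ respectively.

Along a subsequence, $\psi_k\to\psi$ in $L^2H^1$ and a.e., and $(\rho_k,u_k,G_k)\rightharpoonup(\rho,u,G)$. Equation (1) and the terms $\bar\psi_kG_k$ and $f_k$ pass to the limit.

### 4.1. Sequences uncorrelated with the density

Let $b$ be a smooth function on $[0,\infty)$ that is constant near infinity, and put $b_k=b(\rho_k)$. By (11),

$$\partial_tb_k+\operatorname{div}(b_ku_k)=S_k+\operatorname{div}S_k',\tag{20}$$

with $S_k$ bounded in $L^1(Q)$ and $S_k'\to0$ in $L^2(Q)$. In Limit II, $S_k'=0$.

Call an equi-integrable sequence $y_k$ *neutral* if, for every such $b$,
$$\operatorname{w-lim}(b_ky_k)=(\operatorname{w-lim}b_k)(\operatorname{w-lim}y_k)$$
along every subsequence on which these weak limits exist.

**Lemma 8.**

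*(a) If $y_k$ is equi-integrable and $\sup_k\|y_k-y_k^\ell\|_{L^1(Q)}\to0$ as $\ell\to0$, then $y_k$ is neutral.*

*(b) Suppose that $v_k$ is bounded in $L^\infty W^{1,s_1}$ and that $\partial_tv_k$ is equi-integrable. In Limit I suppose also that $\nabla v_k$ is bounded in $L^2(Q)$. Then $(\partial_t+u_k\cdot\nabla)v_k$ is neutral.*

**Proof.** Fix $\varphi\in C_c^\infty(Q)$, and use an even mollifier.

(a) This is a variant of [L, Lemma 5.1]. The integral $\iint\varphi b_ky_k$ differs from $\iint(\varphi b_k)^\ell y_k$ by an error that tends to zero with $\ell$, uniformly in $k$. For fixed $\ell$, (20) bounds $(\varphi b_k)^\ell$ in $L^\infty\cap W^{1,1}(Q)$, so it converges in measure. Equi-integrability lets us pass to the limit in $k$. Then let $\ell\to0$.

(b) We use truncation as in [BM]. We may assume that $v_k$ is real and, by Rellich's theorem, that $v_k\to v$ in $L^1(Q)$. Then $\partial_tv\in L^1(Q)$ and $\nabla v\in L^\infty L^{s_1}$. Put $D_k=\partial_t+u_k\cdot\nabla$. The sequence $D_k(v_k-v)$ is equi-integrable, because $s_1>6/5$.

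Let $\zeta_k$ be $v_k-v$ truncated at the levels $\pm\eta$. By mollification, $\varphi\zeta_k$ is an admissible test function in (20). This gives
$$\limsup_k\Big|\iint\varphi\,b_kD_k\zeta_k\Big|\le C\eta.$$
On the other hand,
$$D_k(v_k-v)-D_k\zeta_k=1_{\{|v_k-v|\ge\eta\}}D_k(v_k-v)\to0\quad\text{in }L^1(Q).$$
Hence $b_kD_k(v_k-v)\rightharpoonup0$. This includes the case $b\equiv1$.

It remains to consider $D_kv=\partial_tv+u_k\cdot\nabla v$. This sequence is neutral, because $u_k$ is neutral by (a) and bounded in $L^2L^6$. ∎

### 4.2. Two flux identities

Pass to a subsequence along which $(\rho_k,u_k,\operatorname{div}u_k,G_k,m_kn_k)$ generates a Young measure. At a.e. $(t,x)$, view this measure as the law of a random vector
$$(\boldsymbol\rho,\mathbf u,\mathbf d,\mathbf G,\mathbf z).$$
We write $\mathbb P$, $\mathbb E$ and $\operatorname{Cov}$ for the corresponding probability, expectation and covariance. If a Carathéodory function of these sequences and of $\psi_k$ is equi-integrable, its weak limit is the corresponding expectation [B].

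Put $\boldsymbol\Gamma=2\Lambda\operatorname{Re}(\bar\psi\mathbf G)$, and put $\mathbf m=\mathbf z/n$ on $\{\psi\ne0\}$. Then

$$\mathbf m\in\partial H_*(\boldsymbol\rho)\quad\text{almost surely, at a.e. point of }\{\psi\neq0\}.\tag{21}$$

Indeed, $m_k=h_{\delta_k}(\rho_k)$ where $\psi_k\neq0$, and the increasing functions $h_{\delta_k}$ converge to $H_*'$ locally uniformly on $(0,\infty)$. So every finite limit point of their graphs lies on the graph of $\partial H_*$.

Suppose a neutral sequence is represented by the random variable $\mathbf y$. Using a countable dense family of functions $b$, we find that at a.e. $(t,x)$,
$$\operatorname{Cov}(b(\boldsymbol\rho),\mathbf y)=0\quad\text{for all bounded Borel functions }b.$$
In particular, $b$ may then depend on $(t,x)$.

Apply this and Lemma 8(a) to $\Phi(u_k)$, for a countable dense family of $\Phi\in C_c^\infty(\mathbb R^3)$. We obtain that

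$$\boldsymbol\rho\text{ and }\mathbf u\text{ are independent.}\tag{22}$$

Hence $\rho_ku_k\rightharpoonup\rho u$, and (3) holds in the limit.

**The Schrödinger identity.** Eliminate $\Delta\psi_k$ between (1) and (2). With $V_k=\frac12|u_k|^2-m_k$,

$$(\partial_t+u_k\cdot\nabla)\psi_k=iV_k\psi_k-(\Lambda+i)G_k-\tfrac12\psi_k\operatorname{div}u_k .\tag{23}$$

Let $\Phi_\eta(z)=\chi(|z|/\eta)z$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Its real differential $D\Phi_\eta$ is bounded uniformly in $\eta$, and $D\Phi_\eta(z)[iz]=i\Phi_\eta(z)$. Since $\psi_k\in W^{1,1}(Q)$,

$$(\partial_t+u_k\cdot\nabla)\Phi_\eta(\psi_k)=iV_k\Phi_\eta(\psi_k)-D\Phi_\eta(\psi_k)\big[(\Lambda+i)G_k+\tfrac12\psi_k\operatorname{div}u_k\big].\tag{24}$$

We have $|V_k\Phi_\eta(\psi_k)|\le|V_k|n_k/\eta$. So $\partial_t\Phi_\eta(\psi_k)$ is equi-integrable by Lemma 6, and the right side of (24) is neutral by Lemma 8(b).

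Restrict to $\{|\psi|>2\eta\}$ and multiply by $\bar\psi$. By (22), the term containing $|\mathbf u|^2$ has zero covariance with $b(\boldsymbol\rho)$. Since $\eta$ is arbitrary,

$$\operatorname{Cov}\big(b(\boldsymbol\rho),\ (\Lambda+i)\bar\psi\mathbf G+in\mathbf m+\tfrac12n\mathbf d\big)=0\quad\text{a.e. on }\{\psi\ne0\}.\tag{25}$$

**The viscous identity (compressible case).** We claim that $U_k$ in (19) satisfies the hypothesis of Lemma 8(a). This is clear for the first and last terms of $U_k$.

In the commutator, replace $u_k$ by $\Pi_Mu_k$. For $s<6$, we have $u_k-\Pi_Mu_k\to0$ in $L^2L^s$ as $M\to\infty$, uniformly in $k$. Choosing $s$ with $1/s+1/s_1<1$ shows that the resulting error is uniformly small in $L^1(Q)$.

The commutator of $\mathcal R$ with one Fourier mode is that mode times a Fourier multiplier whose symbol vanishes at infinity. It is compact on $L^2$ and bounded on every $L^s$, $1<s<\infty$. By interpolation it is compact on $L^{s_1}$. Since $q_k$ is bounded in $L^\infty L^{s_1}$ and the Fourier coefficients of $u_k$ are bounded in $L^2(0,T)$, the claim follows.

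By (19) and Lemma 7, $\partial_tw_k$ is equi-integrable, so Lemma 8(b) applies to $w_k$. Thus $Z_k$ is neutral. Also $p_{\delta_k}(\rho_k)-p_*(\rho_k)\to0$ in measure, and hence in $L^1$ by Lemma 7. We obtain the analogue of Lions' identity:

$$\operatorname{Cov}\big(b(\boldsymbol\rho),\ p_*(\boldsymbol\rho)-\Lambda\operatorname{Im}(\bar\psi\mathbf G)-\kappa\mathbf d\big)=0\quad\text{a.e. in }Q.\tag{26}$$

**Proposition 9.** *In both cases, at a.e. $(t,x)$, every bounded nondecreasing $b$ satisfies*

$$\operatorname{Cov}(b(\boldsymbol\rho),\mathbf d)\ge0,\qquad\operatorname{Cov}(b(\boldsymbol\rho),\boldsymbol\Gamma)\le0 .$$

**Proof.** Let $Y=\operatorname{Cov}(b(\boldsymbol\rho),\mathbf d)$ and $X=n\operatorname{Cov}(b(\boldsymbol\rho),\mathbf m)$, with $X=0$ where $\psi=0$. Let primes denote an independent copy. By (21),
$$X=\tfrac n2\,\mathbb E\big[(b(\boldsymbol\rho)-b(\boldsymbol\rho'))(\mathbf m-\mathbf m')\big]\ge0.$$
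By (25), and trivially where $\psi=0$,

$$\operatorname{Cov}(b(\boldsymbol\rho),\bar\psi\mathbf G)=-\frac{(X+\frac12\Lambda nY)+i(\Lambda X-\frac12nY)}{1+\Lambda^2}.\tag{27}$$

In the incompressible case $Y=0$. In the compressible case, inserting (27) into (26) gives

$$\Big(\kappa+\frac{\Lambda n}{2(1+\Lambda^2)}\Big)Y=\operatorname{Cov}(b(\boldsymbol\rho),p_*(\boldsymbol\rho))+\frac{\Lambda^2}{1+\Lambda^2}X\ge0 .$$

So $Y\ge0$ in both cases. The real part of (27) is then nonpositive. ∎

### 4.3. Strong convergence of the density

Let $T_K(\xi)=K\xi/(K+\xi)$. This function is bounded, increasing and $1$-Lipschitz, and

$$T_K-\xi T_K'=T_K^2/K\le\xi-T_K,\qquad\xi T_K'\le K.\tag{28}$$

The next lemma is a pointwise version of the oscillation estimate of [FNP].

**Lemma 10.** *In the compressible case, $\sigma=(\operatorname{Var}\boldsymbol\rho)^{1/2}$ belongs to $L^2(Q)$. In both cases, $v=T_K(\rho)$ satisfies*

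$$\partial_tv+\operatorname{div}(vu)=\Sigma:=T_K'(\rho)\Gamma+\frac{v^2}K\operatorname{div}u,\qquad v(0)=T_K(\rho_{\rm in}).\tag{29}$$

**Proof.** The function $D=(\mathbb E[\mathbf d^2+|\mathbf G|^2])^{1/2}$ lies in $L^2(Q)$. Put $\mathbf t=T_L(\boldsymbol\rho)$, $v_L=\mathbb E\mathbf t$ and $\sigma_L^2=\operatorname{Var}\mathbf t$.

In the compressible case,
$$(\mathbf t-\mathbf t')(p_*(\boldsymbol\rho)-p_*(\boldsymbol\rho'))\ge a|\mathbf t-\mathbf t'|^{\gamma+1}.$$
Jensen's inequality and (26) give

$$\tfrac a2\sigma_L^{\gamma+1}\le\operatorname{Cov}(\mathbf t,p_*(\boldsymbol\rho))\le C\sigma_L(1+|\psi|)D .$$

Letting $L\to\infty$, we find $\sigma^\gamma\le C(1+|\psi|)D\in L^{3/2}(Q)$. As $3\gamma/2>2$, this proves the first claim.

In Limit I, $\rho\in L^\infty L^3$, and (29) follows from (Ren). In Limit II, passing to the limit in (11) with $b=T_L$ gives

$$\partial_tv_L+\operatorname{div}(v_Lu)=\mathbb E[T_L'(\boldsymbol\rho)\boldsymbol\Gamma]+L^{-1}\mathbb E[\mathbf t^2\mathbf d],\qquad v_L(0)=T_L(\rho_{\rm in}).$$

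Since $v_L$ is bounded, we may renormalize this equation with $T_K$. Let $L\to\infty$. Then $v_L\uparrow\rho$, and the first source term tends to $\Gamma$ in $L^1$.

The second source term vanishes in the incompressible case. In the compressible case it tends to zero a.e., because $\mathbf t^2/L\to0$, $\mathbf t^2/L\le\mathbf t\le\boldsymbol\rho$ and $\mathbb E[\boldsymbol\rho|\mathbf d|]<\infty$. By (28) and $\sigma_L\le\sigma$, its contribution after renormalization is dominated by
$$T_K'(v_L)(v_L+\sigma)D\le(K+\sigma)D\in L^1(Q).$$
Dominated convergence gives (29). ∎

**Proposition 11.** *We have $\rho_k\to\rho$ in $L^1(Q)$.*

**Proof.** Let $v$ and $\Sigma$ be as in (29). By (Ren), $\Sigma_\ell:=\partial_tv^\ell+\operatorname{div}(v^\ell u)\to\Sigma$ in $L^1(Q)$. The difference $y_k=v^\ell-\rho_k$ satisfies

$$\partial_ty_k+\operatorname{div}(y_ku_k)=R_k-\varepsilon_k(\Delta m_k-m_k),$$

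$$R_k=\Sigma_\ell-\Gamma_k+(u_k-u)\cdot\nabla v^\ell+v^\ell\operatorname{div}(u_k-u).$$

Let $J$ be smooth and convex, with $J=0$ on $(-\infty,0]$ and $J'=1$ on $[\eta,\infty)$. Then $|J(y)-yJ'(y)|\le\eta$. Renormalize with $J$ as in (11).

In Limit I, since $\nabla\rho_k\cdot\nabla m_k\ge0$, the $\varepsilon_k$-terms contribute at most
$$\varepsilon_k\int\big(J''(y_k)\nabla v^\ell\cdot\nabla m_k+J'(y_k)m_k\big)$$
to $\frac d{dt}\int J(y_k)$. This tends to zero in $L^1(0,T)$. Integrating twice in time, we get in both limits

$$\iint J(y_k)\le T\int J(y_k(0))+C\eta+\iint(T-t)J'(y_k)R_k+o(1).$$

The weak limit of $J'(y_k)R_k$ is

$$\mathbb E\Big[J'(v^\ell-\boldsymbol\rho)\Big(\Sigma_\ell-\boldsymbol\Gamma+(\mathbf u-u)\cdot\nabla v^\ell+v^\ell(\mathbf d-\operatorname{div}u)\Big)\Big].$$

The function $\xi\mapsto J'(v^\ell-\xi)$ is bounded and nonincreasing, and $v^\ell\ge0$. By (22) and Proposition 9, this expectation is at most $(\Sigma_\ell-\Gamma)\,\mathbb EJ'(v^\ell-\boldsymbol\rho)$.

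Let $k\to\infty$, then $\ell\to0$, then $\eta\to0$. The initial term disappears because $T_K(\rho_{\rm in})\le\rho_{\rm in}$. We obtain

$$\iint\mathbb E(v-\boldsymbol\rho)_+\le T\iint\Big[(1-T_K'(\rho))|\Gamma|+\frac{v^2}K\,\mathbb P(\boldsymbol\rho<v)\,|\operatorname{div}u|\Big].$$

The integrand on the right tends to zero a.e. as $K\to\infty$. Its second term is absent in the incompressible case. In the compressible case, (28) gives

$$\frac{v^2}K\,\mathbb P(\boldsymbol\rho<v)\le(\rho-v)\,\mathbb P(\boldsymbol\rho<v)\le\mathbb E|\boldsymbol\rho-\rho|\le\sigma\in L^2(Q).$$

Dominated convergence now yields $\mathbb E(\rho-\boldsymbol\rho)_+=0$ a.e. Since $\mathbb E\boldsymbol\rho=\rho$, it follows that $\boldsymbol\rho=\rho$ almost surely. Hence $\rho_k\to\rho$ in measure, and so in $L^1(Q)$. ∎

### 4.4. The remaining equations

*Momentum and energy.* The sequence $q_k$, or its Leray projection in the incompressible case, is bounded in $L^\infty L^{s_1}$. Its time derivative is bounded in $L^1H^{-3}$. Since $L^{s_1}$ embeds compactly in $H^{-1}$, the argument for (9) gives

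$$\iint(\rho_k+\varepsilon_k)|u_k-u|^2\to0 .$$

Therefore $\rho_ku_k\otimes u_k\rightharpoonup\rho u\otimes u$, and $\mathbf u=u$ almost surely on $\{\rho>0\}$. In the compressible case the pressures converge in $L^1$, by Lemma 7 and Proposition 11. The $\varepsilon_k$-terms in (7) tend to zero in distributions. Thus (4) holds.

The initial energies converge, so the energy inequality follows from lower semicontinuity and Fatou's lemma.

*The relation (5).* On $\{\psi\ne0\}$ define

$$m=\mathbb E\mathbf m-\tfrac12\mathbb E|\mathbf u-u|^2,\qquad V=\tfrac12|u|^2-m=\mathbb E\big[\tfrac12|\mathbf u|^2-\mathbf m\big].$$

Set $m=V=0$ elsewhere. Where $\rho>0$, (21) gives $m=H_*'(\rho)$. Where $\rho=0$, it gives $\mathbf m\in\partial H_*(0)$ almost surely. If $\partial H_*(0)$ is empty, then $\{\rho=0,\ \psi\ne0\}$ is a null set. Otherwise $m\le\mathbb E\mathbf m\le c$ there. This proves (5). By Lemma 6, $mn\in L^1(Q)$.

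*The relation (2).* We must exclude concentration of $V_k\psi_k$ on $\{\psi=0\}$. For fixed $\eta$, all terms in (24) pass to the limit:

$$(\partial_t+u\cdot\nabla)\Phi_\eta(\psi)=iV\Phi_\eta(\psi)-D\Phi_\eta(\psi)\big[(\Lambda+i)G+\tfrac12\psi\operatorname{div}u\big].$$

By Lemma 5, $\|V\Phi_\eta(\psi)\|_{L^1(Q)}\le\liminf\|V_k\psi_k\|_{L^1(Q)}\le C$. Hence $V\psi$ and $m\psi$ are integrable. Letting $\eta\to0$ gives

$$(\partial_t+u\cdot\nabla)\psi=iV\psi-(\Lambda+i)1_{\{\psi\ne0\}}G-\tfrac12\psi\operatorname{div}u.\tag{30}$$

In particular $\psi\in W^{1,1}(Q)$, so $\partial_t\psi=0$ a.e. on $\{\psi=0\}$. By (1), $\Delta\psi\in L^1(Q)$. By (Lev), applied at a.e. time to the real and imaginary parts, $\Delta\psi=0$ a.e. on $\{\psi=0\}$. Then (1) shows that $G=0$ a.e. on that set.

We may therefore drop the indicator in (30). Subtracting (1) gives (2).

*Conclusion.* By a diagonal argument in $T$, Limit I gives a global weak solution for each $H_\delta$. Limit II then gives one for $H$. The stated regularity follows from (14), Lemma 6 and the preceding paragraph. Mass conservation is (10) with $\varepsilon=0$.

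The derivation of (18) applies to every weak solution. Its first identity can be written as

$$\Gamma=\Lambda\big(-\tfrac12\Delta n+|\nabla\psi-iu\psi|^2+2(\mu n-m)n\big).\tag{31}$$

If $H=0$, then $m\le0$, so $\frac d{dt}\int n=-\int\Gamma\le-2\Lambda\mu(\int n)^2$. This gives the decay estimate and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Fix $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta(x)=|x|^2$ on $B_1$. Fix $0\le\chi_1\in C_c^\infty(B_1)$ with $\int\chi_1=1$. For small $\ell$, define on $\mathbb T$

$$\psi_0=1+\ell^{1/2}\zeta(x/\ell),\qquad n_0=\psi_0^2,\qquad\chi=\ell^{-3}\chi_1(x/\ell).$$

In this section $C$ is independent of $\ell$ and $\tau$, and $o(\cdot)$ refers to $\tau\to0$ with $\ell$ fixed. We have

$$\|\psi_0\|_{H^2}\le C,\qquad\int\chi\Delta n_0\ge12\,\ell^{-3/2},\qquad\int\chi(|\nabla\psi_0|^2+n_0^2)+\|\chi n_0\|_{3/2}\le C\ell^{-1}.\tag{32}$$

Suppose that, along a sequence $\tau\to0$, there are weak solutions on $[0,\tau)$ with data $(\psi_0,\tau^2,0)$ and with $m\ge0$ a.e. on $\{\psi\ne0\}$.

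Since $H\ge0$, the energy inequality and (1) bound $\psi$ in $L^\infty H^1\cap H^1H^{-1}$. Hence $\sup_{t<\tau}\|\psi(t)-\psi_0\|_s=o(1)$ for $s<6$.

Let $E_s(\psi)=\int\frac12|\nabla\psi|^2+\frac\mu2n^2$, and recall that $A\psi=-\frac12\Delta\psi+\mu n\psi$. By convexity,

$$E_s(\psi)-E_s(\psi_0)\ge\tfrac12\|\nabla(\psi-\psi_0)\|_2^2+2\operatorname{Re}\langle A\psi_0,\psi-\psi_0\rangle .$$

Since $A\psi_0$ is smooth and $\operatorname{Re}\langle A\psi_0,iA\psi_0\rangle=0$, we have $\operatorname{Re}\langle A\psi_0,iA\psi(t)\rangle=o(1)$ uniformly for $t<\tau$. Thus (1) gives

$$2\operatorname{Re}\langle A\psi_0,\psi(t)-\psi_0\rangle\ge-o(\tau)-\Lambda\tau\|A\psi_0\|_2^2-\Lambda\int_0^t\|G\|_2^2 .$$

Insert these bounds into the energy inequality, and use $H(\tau^2)=o(\tau)$. For a.e. $t<\tau$,

$$\|\nabla(\psi(t)-\psi_0)\|_2^2+\int\rho|u|^2(t)+\int_0^t\mathcal D\le C\tau+o(\tau).\tag{33}$$

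For small $\tau$ we have $\int|\psi|\ge\frac12$. The energy also bounds $\int m_+|\psi|\le Ca\int\rho^{\gamma-1}|\psi|$. So the proof of (17) applies with the weight $|\psi|$ in place of $\rho+|\psi|$. With (33) it gives

$$\int_0^\tau\|u\|_{H^1}^2\le C\tau+o(\tau).\tag{34}$$

Now test (3) with $\chi$. By (33) and mass conservation, $\int_0^\tau\!\int\rho u\cdot\nabla\chi=o(\tau)$. Using $\rho\ge0$, (31) and $m\ge0$, we get

$$0\le\tau^2+o(\tau)+\Lambda\int_0^\tau\!\!\int\Big(-\tfrac12n\Delta\chi+2\chi|\nabla\psi|^2+2\chi n|u|^2+2\mu\chi n^2\Big).$$

By (33), replacing $\psi$ by $\psi_0$ in the first, second and fourth terms costs $o(\tau)$. For the third term,
$$\int\chi n|u|^2\le\big(\|\chi n_0\|_{3/2}+o(1)\big)\|u\|_6^2.$$
Hence (32) and (34) give

$$0\le\Lambda\tau\big(-6\ell^{-3/2}+C\ell^{-1}\big)+o(\tau).$$

Fix $\ell$ so small that the bracket is negative. Letting $\tau\to0$ gives a contradiction.

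Thus, for all small $\tau$, every weak solution has $m<0$ on a subset of $\{\psi\neq0\}$ of positive measure. Since $H'\ge0$, (5) forces $\rho=0$ a.e. on that subset. ∎

## References

[AM] P. Antonelli, P. Marcati, *Finite energy global solutions to a two-fluid model arising in superfluidity*, Bull. Inst. Math. Acad. Sin. (N.S.) 10 (2015), 349–373.

[APR] L. Ambrosio, A. C. Ponce, R. Rodiac, *Critical weak-$L^p$ differentiability of singular integrals*, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03924.

[B] J. M. Ball, *A version of the fundamental theorem for Young measures*, Lecture Notes in Phys. 344 (1989), 207–215.

[BD] D. Bresch, B. Desjardins, *Quelques modèles diffusifs capillaires de type Korteweg*, C. R. Mécanique 332 (2004), 881–886.

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds*, Amer. J. Math. 126 (2004), 569–605.

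[BM] L. Boccardo, F. Murat, *Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations*, Nonlinear Anal. 19 (1992), 581–597.

[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.

[FNP] E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001), 358–392.

[HPZ] Hong, Peng, Zhu, *Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier–Stokes system on tori for $\gamma>4/3$*, arXiv:2611.25843.

[J] A. Jüngel, *The boundedness-by-entropy method for cross-diffusion systems*, Nonlinearity 28 (2015), 1963–2001.

[JJK1] J. Jang, P. C. Jayanti, I. Kukavica, *Small-data global existence of solutions for the Pitaevskii model of superfluidity*, arXiv:2305.12496.

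[JJK2] J. Jang, P. C. Jayanti, I. Kukavica, *On the mass transfer in the 3D Pitaevskii model*, arXiv:2310.06305.

[JT1] P. C. Jayanti, K. Trivisa, *Local weak solutions to a Navier–Stokes–nonlinear-Schrödinger model of superfluidity*, arXiv:2106.04659.

[JT2] P. C. Jayanti, K. Trivisa, *Uniqueness in a Navier–Stokes–nonlinear-Schrödinger model of superfluidity*, arXiv:2109.14083.

[K] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.

[KT] H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003), 1449–1464.

[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.

[P] L. P. Pitaevskii, *Phenomenological theory of superfluidity near the $\lambda$ point*, Soviet Phys. JETP 8 (1959), 282–287.

[S] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987), 65–96.
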